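# Petermann factors and phase rigidities at any distance from exceptional points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Close to an exceptional point, the Petermann factor and the phase rigidity of an open system follow known asymptotic laws. We derive relations that hold at any distance, in any finite dimension, and without assumptions on the perturbation or the Jordan structure. The phase rigidity of a level equals its distance to the nearest exceptional point divided by the conformal radius of a certain simply connected domain in the energy plane. The domains of different levels never overlap, and every family of non-overlapping domains can be approximated. The known law is the small-distance limit of this result. At finite distance it survives as an inequality with an optimal constant. In particular, a level with phase rigidity $r$ and spacing $\Delta$ can always be driven to an exceptional point by a perturbation of norm at most $4r\Delta$. We also give a formula that fixes the distance to within a factor of four in either direction, independently of the dimension.

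## I. INTRODUCTION

Resonances of open quantum and wave systems are commonly modeled as eigenvalues of a non-Hermitian matrix $H$. A simple eigenvalue $E_l$ has a right eigenstate $|R_l\rangle$ and a left eigenstate $|L_l\rangle$, which we normalize to unity. Their overlap defines the phase rigidity and the Petermann factor,

$$r_l=|\langle L_l|R_l\rangle|,\qquad K_l=r_l^{-2}.\tag{1}$$

The factor $K_l$ governs the excess noise of lasers [1], and $\sqrt{K_l}$ is the condition number of the eigenvalue [2].

The phase rigidity vanishes at an exceptional point (EP), where eigenvalues and eigenstates coalesce [3]. Wiersig [4] considered a small generic perturbation of an $n\times n$ Hamiltonian at an EP of order $n$ and found

$$r_l\simeq\frac{n\,\delta^{\,n-1}}{\xi},\qquad \delta=|E_l-E_{\rm EP}|.\tag{2}$$

Here $\xi$ is the spectral response strength of the EP [5], and $\simeq$ means that the ratio of the two sides tends to one. Schomerus [6] gave an exact expression for $r_l$ through the adjugate matrix and extended Eq. (2) to EPs embedded in larger spaces. Further developments are in Refs. [7–9].

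Laws such as Eq. (2) start from a known EP and become valid as it is approached. They do not say what remains true at a finite distance, or when several EPs compete. Nor do they say how close to an EP a system with a given phase rigidity must be.

In this paper we answer these questions using the theory of univalent functions. The main step is to show that the phase rigidities and the distances to EPs define a family of non-overlapping domains in the energy plane. Classical extremal problems for such domains then give optimal bounds.

Section II collects the tools. Section III derives the central relation and recovers Eq. (2) from it. Section IV contains the bounds, and Sec. V compares them with earlier work. Sections VI and VII give an example and applications, and Sec. VIII concludes. Two longer proofs are in the appendices.

## II. PRELIMINARIES

Throughout, $H$ is a complex $m\times m$ matrix with $m\ge2$, $\|\cdot\|$ is the spectral norm, and $E_l$ is an algebraically simple eigenvalue. The other eigenvalues are unrestricted. The level spacing $\Delta_l$ is the distance from $E_l$ to the nearest of them.

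### A. Green's function

For $0<|x|<\Delta_l$, the Green's function $G(z)=(z-H)^{-1}$ has the expansion [3]

$$G(E_l+x)=\frac{P_l}{x}-\sum_{k\ge1}x^{k-1}S_l^{\,k}.\tag{3}$$

The projector $P_l=|R_l\rangle\langle L_l|/\langle L_l|R_l\rangle$ has norm $1/r_l$. The reduced resolvent $S_l=(H-E_l+P_l)^{-1}-P_l$ has spectral radius $1/\Delta_l$.

### B. Distance to an EP

We repeatedly use the following uniqueness property.

**(U)** Let two eigenvalues depend continuously on a matrix that varies over a connected set, and let one of them be simple throughout. If they agree at one point, they agree everywhere.

Indeed, the set where they agree is closed by continuity. It is open because a simple eigenvalue has a neighborhood containing exactly one eigenvalue of every nearby matrix.

Let $w_l$ be the largest radius such that $E_l$ extends to a continuous simple eigenvalue $E_l(V)$ of $H+V$ on the whole ball $\|V\|<w_l$. In any larger ball, level $l$ runs into a multiple eigenvalue along some ray. An arbitrarily small change of the Schur form makes that eigenvalue defective. We therefore call $w_l$ the *distance of level $l$ to an EP*, understood as an infimum. If all eigenvalues are simple, $w=\min_l w_l$ is the distance from $H$ to the defective matrices, known as the Wilkinson distance [10,11].

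The eigenvalues of all $H+V$ with $\|V\|<\varepsilon$ fill the pseudospectrum [2]

$$\Lambda(\varepsilon)=\{z:\|G(z)\|>1/\varepsilon\},\tag{4}$$

which includes the eigenvalues of $H$. Let $\Omega_l(\varepsilon)$ be its connected component containing $E_l$. We need a level-resolved form of a theorem of Alam and Bora [10], proven in Appendix A.

**(C)** One has $\varepsilon\le w_l$ if and only if $\Omega_l(\varepsilon)$ contains no other eigenvalue of $H$.

This criterion has two consequences. First, if a Jordan curve $\Gamma$ avoids the spectrum and encloses $E_l$ but no other eigenvalue, then

$$w_l\ge\Big(\max_{z\in\Gamma}\|G(z)\|\Big)^{-1}.\tag{5}$$

The reason is that for $\varepsilon$ equal to the right-hand side, $\Omega_l(\varepsilon)$ cannot cross $\Gamma$.

Second, the sets $\Omega_l:=\Omega_l(w_l)$ of different levels are disjoint. Suppose that $w_l\le w_j$ and that $\Omega_l$ meets $\Omega_j$. Since $\Omega_l$ is a connected subset of $\Lambda(w_j)$, it then lies inside $\Omega_j$. This gives $E_l\in\Omega_j$, contrary to (C).

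### C. Conformal radius

A function is univalent if it is holomorphic and injective. If a univalent function $\varphi$ maps the disk $|t|<s$ onto a domain $D$, then $\rho=s|\varphi'(0)|$ is the conformal radius of $D$ at $E=\varphi(0)$. It increases with the domain. We use four classical theorems.

Bieberbach's theorem states that $|\varphi''(0)/2\varphi'(0)|\le2/s$ [12]. Koebe's theorem states that

$$\rho\le4\,|z-E|\qquad\text{for every }z\notin D,\tag{6}$$

with equality for the plane slit along the ray that starts at $z$ and points away from $E$ [12].

For pairwise disjoint domains $D_l\ni E_l$ with conformal radii $\rho_l$, Lavrentiev [13] proved

$$\rho_1\rho_2\le|E_1-E_2|^2,\tag{7}$$

with equality for the two half-planes bounded by the perpendicular bisector. If $E_1,\dots,E_n$, $n\ge2$, lie anywhere on a circle of radius $\delta$, Dubinin [14] proved

$$\rho_1\cdots\rho_n\le(4\delta/n)^n.\tag{8}$$

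Equality holds for equally spaced points and the sectors of opening $2\pi/n$ that they bisect.

## III. PETERMANN FACTORS AND PHASE RIGIDITIES AT FINITE DISTANCE FROM AN EP

### A. Non-overlapping domains

The component $\Omega_l$ may have holes, so we pass to a scalar function. Let $X$ be a convex combination of dyads $|u\rangle\langle v|$ of unit vectors, and put

$$f(z)={\rm Tr}[XG(z)],\qquad a={\rm Tr}(XP_l).\tag{9}$$

Assume $a\neq0$. The function $f$ is rational, vanishes at infinity, and obeys $|f|\le\|G\|$. At $E_l$ it has a simple pole with residue $a$.

Let $D$ be the component of $\{z:|1/f(z)|<w_l\}$ that contains $E_l$. It is a connected subset of $\Lambda(w_l)$, so $D\subset\Omega_l$. Every pole of $f$ is an eigenvalue of $H$. By (C), the simple zero at $E_l$ is therefore the only zero of $1/f$ in $D$.

A nonconstant rational function maps each component of the preimage of a disk onto that disk, and takes every value there equally often. For the value zero this number is one. Hence $1/f$ maps $D$ bijectively onto the disk $|t|<w_l$. Its inverse $\varphi$ is univalent and satisfies

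$$f(\varphi(t))=1/t,\qquad\varphi(0)=E_l,\qquad\varphi'(0)=a.\tag{10}$$

Now choose $X=|L_l\rangle\langle R_l|$, which gives $|a|=1/r_l$, and call the resulting domain $D_l$. For this choice,

$$\det(z-H-tX)=\det(z-H)\,[1-tf(z)].$$

So $\varphi(t)$ is the perturbed eigenvalue $E_l(tX)$, and $D_l$ is the region it sweeps out for $|t|<w_l$. The domains $D_l$ inherit disjointness from the $\Omega_l$. This proves our first central result.

*For every Hamiltonian, the domains $D_l$ of its simple eigenvalues are simply connected and pairwise disjoint. Each contains no eigenvalue other than $E_l$, and its conformal radius $\rho_l$ at $E_l$ satisfies*

$$r_l=\frac{w_l}{\rho_l},\qquad K_l=\frac{\rho_l^2}{w_l^2}.\tag{11}$$

Non-overlap is the only constraint that limits the ratios $w_l/r_l$ in all dimensions. Appendix B proves the following converse.

*Let $D_1,\dots,D_n\ne\mathbb C$ be any pairwise disjoint simply connected domains with conformal radii $\rho_l$ at points $E_l\in D_l$. Let $Z$ be a nonempty finite set outside these domains, and let $\eta>0$. Then there is a Hamiltonian with the $E_l$ as simple eigenvalues and the points of $Z$ among its other eigenvalues, such that*

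$$w_l/r_l\ge(1-\eta)\rho_l,\qquad l=1,\dots,n.\tag{12}$$

### B. Limit of small distance

Let $H_{\rm EP}$ have a single Jordan block of size $n$, $2\le n\le m$, at $E_{\rm EP}$. Its response strength is [5,7]

$$\xi=\lim_{z\to E_{\rm EP}}\|(z-E_{\rm EP})^n(z-H_{\rm EP})^{-1}\|.$$

Let $H$ tend to $H_{\rm EP}$, let $E_1,\dots,E_n$ be the eigenvalues that tend to $E_{\rm EP}$, and put $q(z)=\prod_j(z-E_j)$. As in Ref. [6], we write $G$ through the adjugate matrix. The product $qG$ equals ${\rm adj}(z-H)$ divided by the remaining factors of the characteristic polynomial. It is thus continuous in $(z,H)$ near $(E_{\rm EP},H_{\rm EP})$, and in this limit

$$\|G(z)\|\simeq\xi/|q(z)|.\tag{13}$$

Let $\omega_l$ be the largest $\omega$ for which the component of $\{|q|<\omega\}$ containing $E_l$ contains no other zero of $q$. Note that $\omega_l\to0$. Near $E_{\rm EP}$, Eq. (13) places $\Lambda(\varepsilon)$ between the two sets $\{|q|<(1\pm\eta)\xi\varepsilon\}$, with $\eta$ arbitrarily small. The residue of $G$ and the criterion (C) therefore give

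$$r_l\simeq|q'(E_l)|/\xi,\qquad w_l\simeq\omega_l/\xi.\tag{14}$$

The first relation is Schomerus's. Neither requires a generic perturbation.

For a generic perturbation the $E_j$ form asymptotically a regular polygon of radius $\delta$ [3]. After a shift, rotation, and rescaling, $q$ tends to $u^n-1$. This polynomial has modulus at most one on the segments from its zeros to the origin. It has modulus at least one on the boundary of the sector $|\arg u|\le\pi/n$, $|u|\le2$. Thus $\omega_l\simeq\delta^n$. Since $|q'(E_l)|\simeq n\delta^{n-1}$, we obtain

$$w_l\simeq\delta^n/\xi,\qquad\rho_l\simeq\delta/n,\qquad r_l\simeq nw_l/\delta.\tag{15}$$

Equation (2) is therefore the small-distance limit of Eq. (11). Its factor $n$ arises because one petal of the lemniscate $|u^n-1|<1$ has conformal radius $1/n$.

## IV. BOUNDS

### A. Bounds from the spectrum

Combining Eq. (11) with Koebe's inequality (6) gives

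$$r_l\ge\frac{w_l}{4\Delta_l},\qquad K_l\le\frac{16\Delta_l^2}{w_l^2}.\tag{16}$$

For any two simple eigenvalues, inequality (7) gives

$$r_jr_l\ge\frac{w_jw_l}{|E_j-E_l|^2}.\tag{17}$$

For $n$ simple eigenvalues on a circle of radius $\delta$, let $\bar r$ and $\bar w$ be the geometric means of their $r_l$ and $w_l$. Inequality (8) gives

$$\bar r\ge\frac{n\,\bar w}{4\,\delta}.\tag{18}$$

This is the nonperturbative form of Eq. (2), written as in Eq. (15). It holds at any distance from an EP and with any number of additional states. If the $n$ levels are not on a circle, join them by a closed polygon of length $\ell$. Multiplying inequality (17) over its sides and using the inequality of arithmetic and geometric means yields $\bar r\ge n\bar w/\ell$.

The constants in inequalities (16)–(18) are optimal. To see this, apply Eq. (12) to the extremal domains of Sec. II C, with $Z$ the tip of the slit, the midpoint, or the center of the circle. In particular, the factor 4 between Eqs. (15) and (18) cannot be reduced for any $n$.

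For a passive system, ${\rm Im}\langle x|H|x\rangle\le0$ for all $|x\rangle$. Then $\Lambda(w_l)$, and with it $D_l$, lies in the half-plane ${\rm Im}\,z<w_l$. This half-plane has conformal radius $2(w_l+|{\rm Im}\,E_l|)$ at $E_l$, so

$$\sqrt{K_l}\le2+\frac{2|{\rm Im}\,E_l|}{w_l}.\tag{19}$$

A passive mode with $K_l\gg1$ is thus much closer to an EP than its linewidth.

### B. Two-sided bound

The numbers $r_l$ and $\Delta_l$ alone cannot bound $w_l$ from below. Consider a decoupled level at distance $\Delta$ from a $2\times2$ Jordan block with off-diagonal element $A$. It has $r_l=1$, but (C) gives $w_l\le\Delta^2/|A|$. The missing information is in the regular part of Eq. (3). We drop the index $l$ on $E$, $P$, $S$, $r$, $\Delta$ and define

$$\gamma_l=\sup_{k\ge1}\big(r^{1-k}\|S^k\|\big)^{1/k}.\tag{20}$$

The limit $k\to\infty$ shows that $\gamma_l\ge1/(r\Delta)$.

For a lower bound on $w_l$, take the circle $|x|=1/(2r\gamma_l)\le\Delta/2$. On it, Eq. (3) gives

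$$\|G(E+x)\|\le2\gamma_l+\gamma_l\sum_{k\ge1}2^{1-k}=4\gamma_l.$$

Inequality (5) then yields $w_l\ge1/(4\gamma_l)$.

For an upper bound, return to Eqs. (9) and (10) with general $X$. Put $b_k={\rm Tr}(XS^k)$, so that $f(E+x)=a/x-\sum_kb_kx^{k-1}$. Also put $y(t)=\varphi(t)-E=at+a_2t^2+\cdots$.

The constant term of the identity $f(E+y(t))=1/t$ gives $b_1=-a_2/a$. By Bieberbach's theorem, $|b_1|\le2/w_l$. Dyads with $a\ne0$ are dense among all unit dyads, so $\|S\|\le2/w_l$.

For $k\ge2$ we substitute $x=y(t)$ in Cauchy's formula and integrate by parts:

$$b_k=-\frac1{2\pi i}\oint\frac{y'\,dt}{t\,y^k}=\frac1{2\pi i\,(k-1)}\oint\frac{dt}{t^2y^{k-1}}.\tag{21}$$

The contour can be any circle $|t|=s<w_l$. On this circle, Koebe's theorem gives $|y|\ge|a|s/4$. Letting $s\to w_l$, we find

$$|a|^{k-1}|b_k|\le\frac{4^{k-1}}{(k-1)\,w_l^k}.\tag{22}$$

It remains to make $|a|$ and $|b_k|$ large at the same time. Let $X_0=|L_l\rangle\langle R_l|$, and let $X_1$ be a unit dyad with $|{\rm Tr}(X_1S^k)|=\|S^k\|$. We choose

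$$X=(1-1/k)X_0+e^{i\theta}X_1/k.$$

For any complex $\alpha$ and $\beta$, the inequality $|\alpha+e^{i\theta}\beta|\ge\max(|\alpha|,|\beta|)$ holds on a closed half-circle of phases $\theta$. Two closed half-circles always intersect. Hence some $\theta$ gives both $|a|\ge(1-1/k)/r$ and $|b_k|\ge\|S^k\|/k$. Inequality (22) becomes

$$r^{1-k}\|S^k\|\le\Big(\frac{k}{k-1}\Big)^{k}\frac{4^{k-1}}{w_l^k}\le\Big(\frac4{w_l}\Big)^k,\tag{23}$$

because $[k/(k-1)]^k\le4$ for $k\ge2$. Together with the case $k=1$, this proves our second central result: *for every simple eigenvalue of every Hamiltonian,*

$$\frac1{4\gamma_l}\le w_l\le\frac4{\gamma_l}.\tag{24}$$

Both constants are optimal. The upper bound implies inequality (16), whose constant cannot be improved. For $m=2$, both projectors have norm $1/r$, so $\|S^k\|=1/(r\Delta^k)$ and $\gamma_l=1/(r\Delta)$. Near a second-order EP, Eq. (15) with $\Delta\simeq2\delta$ then gives $w_l\gamma_l\to1/4$.

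## V. COMPARISON TO LITERATURE

The exact formulas of Refs. [6,8], like the earlier one of Smith [15], express $r_l$ through the characteristic polynomial and the adjugate matrix. They become statements about a nearby EP only asymptotically. Equations (11) and (16)–(24) involve the actual distance to an EP and have no remainder terms. The sharp passivity bound of Ref. [16] concerns $\xi$ at a full-order EP, whereas inequality (19) concerns levels away from EPs.

In numerical analysis it has long been known that an ill-conditioned eigenvalue signals a nearby defective matrix [17–19]; see Refs. [11,20] for reviews. Wilkinson's bound reads $w\le\|H\|/\sqrt{K_l-1}$ [18]. Under a generic perturbation of an EP of order $n$, it is of order $\delta^{n-1}$, while $w$ is of order $\delta^n$. Inequality (16) replaces the norm of $H$ by the level spacing and has the correct order: by Eq. (15), $4r_l\Delta_l/w_l\to8n\sin(\pi/n)<8\pi$.

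For a simple spectrum, the Bauer–Fike disks of radius $m\varepsilon/r_l$ cover $\Lambda(\varepsilon)$ [2]. This gives the known lower bound $w\ge\min_l r_l\Delta_l/(2m)$. Inequality (16) supplies the matching upper bound $w\le4\min_l r_l\Delta_l$. Other lower bounds use $\|P_l\|$ and the norm of a single resolvent [21,22]. The pseudospectral characterization of $w$ [10,11] is exact, but requires locating a saddle point of $\|G(z)\|$. We are not aware of an earlier explicit formula that fixes the distance up to dimension-independent constants, or of an earlier link to non-overlapping domains.

Two ideas are borrowed from Smale's work on polynomial zeros. He applied the theorems of Koebe and Bieberbach to inverse branches of a polynomial [23], and Eq. (20) is modeled on his invariant $\gamma$ [24].

Inequality (16) also helps to interpret nongeneric exponents. In supersymmetric arrays, a perturbation of strength $\varepsilon$ can give $r_l\propto\varepsilon^{(n-1)/2}$ and $\Delta_l\propto\varepsilon^{1/2}$ [25]. It follows that $w_l=O(\varepsilon^{n/2})$. For $n>2$, another EP is therefore much closer than the one being approached. Similarly, chains whose phase rigidity decays with length without eigenstate coalescence [26] still lie within $4r_l\Delta_l$ of an EP.

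## VI. EXAMPLE

We revisit the unidirectional hopping model of Ref. [4], now at finite perturbation strength. The nonzero elements of the $n\times n$ Hamiltonian are $H_{j,j+1}=1$ and $H_{n1}=\varepsilon$, with $0<\varepsilon\le1$. It interpolates between an EP with $\xi=1$ at $\varepsilon=0$ and a unitary matrix at $\varepsilon=1$.

The eigenvalues are $E_l=\delta e^{2\pi il/n}$ with $\delta=\varepsilon^{1/n}$. The right and left eigenvectors are the column with entries $E_l^{j-1}$ and the row with entries $E_l^{n-j}$. Hence all levels have

$$r=\frac{n\,\delta^{n-1}}{\sum_{j=0}^{n-1}\delta^{2j}}.\tag{25}$$

(The sum is printed with $\delta^j$ in Ref. [4], which does not affect the leading order.)

From $H^n=\varepsilon$ we get

$$G(z)=\frac{1}{z^n-\varepsilon}\sum_{j=0}^{n-1}z^jH^{n-1-j},$$

and $\|H\|=1$. On the rays halfway between the eigenvalues, $|z^n-\varepsilon|=|z|^n+\delta^n\ge|z|^j\delta^{n-j}$. There, $\|G\|\le\delta^{-n}\sum_j\delta^j$. Closing two adjacent rays by a large arc, inequality (5) gives $w\ge\delta^n/\sum_j\delta^j$.

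Now $\sum_j\delta^{2j}/\sum_j\delta^j=(1+\delta^n)/(1+\delta)\ge1/2$. Together with inequality (18), this gives

$$\frac14\,\frac{nw}{\delta}\le r\le2\,\frac{nw}{\delta}\tag{26}$$

for all $n$ and all $0<\varepsilon\le1$. Equation (2) overestimates $r$ by the factor $\sum_j\delta^{2j}$, which grows to $n$. Written in terms of the distance $w$, the law stays correct up to fixed constants over the whole range.

## VII. APPLICATION

Inequality (24) gives a way to estimate the distance to an EP without searching for one. Let $c_k=r^{1-k}\|S^k\|$ and $\gamma_l^{(N)}=\max_{k\le N}c_k^{1/k}$. Submultiplicativity of the norm gives $c_{k+k'}\le c_kc_{k'}/r$. Writing $k=jN+s$ with $1\le s\le N$, we get $c_k\le r^{-j}(\gamma_l^{(N)})^k$ with $j/k\le1/N$. Therefore

$$\frac{r^{1/N}}{4\gamma_l^{(N)}}\le w_l\le\frac4{\gamma_l^{(N)}}.\tag{27}$$

For $N\ge\log_2(1/r)$, the two sides differ by at most a factor of 32. Given the eigenvalue and its two eigenstates, this needs one matrix inversion and the norms of the first $N$ powers of $S$.

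A second application concerns sensors that respond to a single scatterer. Let $X$ be any rank-one matrix, and let $E(t)$ be the eigenvalue of $H+tX$ with $E(0)=E_l$. Assume that the linear sensitivity $\sigma=|E'(0)|$ is nonzero. Let $t_c$ be the radius of the largest disk of complex strengths $t$ in which $E(t)$ stays simple.

The determinant $\det(z-H-tX)$ is affine in $t$. If $z$ is an eigenvalue for two values of $t$, it is therefore an eigenvalue for all $t$. By (U), $E(t)$ cannot take such a value in the disk, since it is not constant. Hence $E(t)$ is univalent there and omits all other eigenvalues of $H$. Koebe's theorem gives

$$\sigma\,t_c\le4\Delta_l.\tag{28}$$

The constant is optimal, because $X=|L_l\rangle\langle R_l|$ has $\sigma=1/r_l$ and $t_c\ge w_l$. At fixed level spacing, a large sensitivity thus forces a proportionally small degeneracy-free range. A single complex parameter suffices to reach the degeneracy.

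## VIII. CONCLUSION

We have extended the asymptotic law for Petermann factors and phase rigidities near an EP to arbitrary Hamiltonians at arbitrary distance. The ratio of the distance to the phase rigidity is a conformal radius, and the associated domains do not overlap. This yields optimal bounds for single levels, pairs, and rings of levels. Adding the reduced resolvent gives a two-sided estimate with optimal, dimension-independent constants.

The results have three limitations. The distances $w_l$ allow all complex perturbations, so the nearest EP need not respect the symmetries of a given device. Nothing is asserted about its order. Finally, optimality refers to the level-resolved distances $w_l$ and to all dimensions together. The best constants for fixed $m$, or for the overall distance $w$, remain open.

## APPENDIX A: PROOF OF THE CRITERION (C)

Suppose that $\Omega_l(\varepsilon)$ contains no other eigenvalue of $H$. For $\|V\|<\varepsilon$, the eigenvalues of $H+V$ move continuously within $\Lambda(\varepsilon)$, whose components are open and disjoint. The number of eigenvalues in $\Omega_l(\varepsilon)$, counted with multiplicity, is therefore always one. This defines $E_l(V)$ and shows that $\varepsilon\le w_l$.

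Conversely, let $\varepsilon\le w_l$. For $z\in\Lambda(\varepsilon)$, let $F_z$ be the set of all $V$ with $\|V\|<\varepsilon$ for which $z$ is an eigenvalue of $H+V$. We first show that $F_z$ is connected.

Each $V\in F_z$ satisfies $V|x\rangle=(z-H)|x\rangle$ for some unit vector with $\|(z-H)x\|<\varepsilon$. For fixed $|x\rangle$ these $V$ form a convex set. It contains $(z-H)|x\rangle\langle x|$, which depends continuously on $|x\rangle$. So it suffices to connect the admissible unit vectors.

Let $|v\rangle$ be a right singular vector of $z-H$ for the smallest singular value. Write $|x\rangle=e^{i\chi}\cos\vartheta\,|v\rangle+\sin\vartheta\,|v_\perp\rangle$, with $0\le\vartheta\le\pi/2$ and a unit vector $|v_\perp\rangle$ orthogonal to $|v\rangle$. Decreasing $\vartheta$ to zero does not increase $\|(z-H)x\|$. Rotating the phase $\chi$ then leads to $|v\rangle$. Hence $F_z$ is connected.

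By (U), the equation $E_l(V)=z$ holds either for all $V\in F_z$ or for none. Let $W$ be the set of those $z\in\Lambda(\varepsilon)$ for which it holds. It contains $E_l$. It contains no other eigenvalue $z$ of $H$, because then $0\in F_z$ and $E_l(0)\ne z$.

For $V\in F_z$ and a small number $c$, we have $V+c\in F_{z+c}$ and $E_l(V+c)=E_l(V)+c$. Thus $z+c\in W$ if and only if $z\in W$. So $W$ is both open and closed in $\Lambda(\varepsilon)$, and it contains $\Omega_l(\varepsilon)$. This proves (C).

## APPENDIX B: PROOF OF EQ. (12)

Let $\psi_l$ map $D_l$ conformally onto the unit disk with $\psi_l(E_l)=0$, so that $|\psi_l'(E_l)|=1/\rho_l$. Fix $0<\tau<1$ and $0<\mu<1$. The sets $C_l=\{z\in D_l:|\psi_l(z)|\le\tau\}$ are disjoint closed Jordan domains, so their union has a connected complement.

Let $p_0$ be the monic polynomial with simple zeros at the $E_l$ and at the points of $Z$. The function $\psi_l/p_0$ is holomorphic and zero-free in $D_l$. By Runge's theorem, one polynomial $h$ approximates these functions uniformly on all $C_l$. We can thus arrange that $p=p_0h$ obeys $|p/\psi_l-1|<\mu$ on each $C_l$. Then $E_l$ is the only zero of $p$ in $C_l$, it is simple, and

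$$\frac{\min_{\partial C_l}|p|}{|p'(E_l)|}\ge\frac{1-\mu}{1+\mu}\,\tau\rho_l.\tag{B1}$$

We rescale $p$ to be monic, which leaves this ratio unchanged. Let $z_1,\dots,z_m$ be its zeros.

Let $H$ be the bidiagonal matrix with $H_{jj}=z_j$ and $H_{j,j+1}=A>0$. Its Green's function is upper triangular, with

$$G_{jk}(z)=\frac{A^{k-j}}{\prod_{i=j}^k(z-z_i)}.$$

As $A\to\infty$, the element $G_{1m}=A^{m-1}/p$ dominates uniformly on $\partial C_l$. Inequality (5) gives

$$w_l\ge[1-o(1)]\,A^{1-m}\min_{\partial C_l}|p|.$$

The residue of the same element gives $1/r_l=\|P_l\|\ge A^{m-1}/|p'(E_l)|$. Multiplying these two inequalities and using (B1), we obtain Eq. (12) for $\tau$ close to one, $\mu$ small, and $A$ large.

## REFERENCES

[1] K. Petermann, IEEE J. Quantum Electron. **15**, 566 (1979).

[2] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra* (Princeton University Press, 2005).

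[3] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[4] J. Wiersig, Petermann factors and phase rigidities near exceptional points, Phys. Rev. Research **5**, 033042 (2023); arXiv:2304.00764.

[5] J. Wiersig, Phys. Rev. Research **4**, 023121 (2022).

[6] H. Schomerus, Phys. Rev. Research **6**, 013044 (2024); arXiv:2307.06289.

[7] J. Wiersig, Phys. Rev. A **108**, 033501 (2023).

[8] S. Bid and H. Schomerus, Uniform response theory of non-Hermitian systems, arXiv:2412.11932.

[9] J. Kullig, J. Wiersig, and H. Schomerus, Generalized Petermann factor of non-Hermitian systems at exceptional points, arXiv:2506.15807.

[10] R. Alam and S. Bora, Linear Algebra Appl. **396**, 273 (2005).

[11] R. Alam, S. Bora, R. Byers, and M. L. Overton, Linear Algebra Appl. **435**, 494 (2011).

[12] P. L. Duren, *Univalent Functions* (Springer, 1983), Chap. 2.

[13] M. A. Lavrentiev, Tr. Fiz.-Mat. Inst. Akad. Nauk SSSR **5**, 159 (1934).

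[14] V. N. Dubinin, Russian Math. Surveys **49**(1), 1 (1994); see also V. N. Dubinin and M. Vuorinen, arXiv:1011.4178, Sec. 2.

[15] R. A. Smith, Numer. Math. **10**, 232 (1967).

[16] J. Wiersig, Rank-one loss maximizes the spectral response strength of passive full-order exceptional points, arXiv:2610.31268.

[17] A. Ruhe, Numer. Math. **15**, 57 (1970).

[18] J. H. Wilkinson, Numer. Math. **19**, 176 (1972).

[19] J. W. Demmel, Numer. Math. **51**, 251 (1987).

[20] V. Noferini and F. Poloni, Matrix nearness problems revisited, arXiv:2610.40313.

[21] B. Kloeckner, Effective perturbation theory for linear operators, arXiv:1703.09425.

[22] R. Alam, A brief overview of spectral perturbation theory, arXiv:2512.06962.

[23] S. Smale, Bull. Amer. Math. Soc. **4**, 1 (1981).

[24] S. Smale, Newton's method estimates from data at one point, in *The Merging of Disciplines* (Springer, 1986), p. 185.

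[25] S. M. Zhang, X. Z. Zhang, L. Jin, and Z. Song, Phys. Rev. A **101**, 033820 (2020).

[26] S.-E. Xie, L.-M. Chen, Y. Zhou, and P. Ye, Scaling of phase rigidity without eigenstate coalescence, arXiv:2611.29463.
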